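\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\begin{document}

\begin{center}
{\large\bf Coupled Helmholtz Equations: New Chirped Elliptic Waves\\ and Their Classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\underline{Abstract}}\end{center}
Chirped travelling waves of the coupled cubic Helmholtz equations with self steepening and self frequency shift are studied without assuming that the two components are proportional. The previously reported waves require one of two relations between the non-Kerr coefficients. When neither relation holds, all waves with meromorphic intensities and with kinematic chirp in both components are determined: their intensities have a constant sum or a constant difference. Elliptic waves with chirp reversal are shown to exist in every such medium with nonzero self steepening. When one of the relations holds, three new elliptic families are constructed, in which the intensities are not linearly related. Under an explicit nonresonance condition, these three families and the linearly related one are proved to be the only waves of this kind.

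\section{Introduction}
A beam that is very narrow, very intense or strongly inclined to the reference axis is not described by the paraxial approximation \cite{lax}. Oblique propagation in a Kerr medium is modelled by the nonlinear Helmholtz (NLH) equation \cite{cham}. Its two component version and the corresponding vector solitons were introduced in \cite{christ}, and elliptic waves of the coupled system were found in \cite{tamil}. Chirped elliptic waves of the scalar cubic-quintic equation appear in \cite{tamil1}.

For ultrashort pulses, self steepening and self frequency shift must be included, with coefficients that we call $a_4$ and $a_5$. Saha, Roy and Khare added these terms to the coupled NLH system. They obtained chirped solitary waves \cite{srk1} and then three families of chirped elliptic waves \cite{srk2}. Both papers take the two amplitudes to be proportional and require $a_4=2a_5$ or $3a_4+2a_5=0$, with chirp reversal in the first case. A recent study of the scalar equation \cite{sddr} also works under the condition $3a_4+2a_5=0$.

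Under either relation the amplitudes obey the stationary equations of two coupled cubic Schr\"odinger fields, about which more is known. The integrable Manakov case has many elliptic solutions with nontrivial phase \cite{manakov}. For general couplings, the solutions with nontrivial phase that we know of have proportional intensities \cite{bgt}, or intensities linear in one function $\mathrm{sn}^2$ \cite{bec}. Other elliptic profiles have been found with trivial phase \cite{hioe}. Complete lists of meromorphic travelling waves exist for some scalar equations, through a method of Eremenko \cite{erem} that was developed for the Ginzburg--Landau equations in \cite{conte}. Elliptic solutions of the cubic H\'enon--Heiles system have been built from their poles in \cite{demina}. We use both of these ideas below.

The aim of this article is to remove the two restrictions of \cite{srk1,srk2} and to find out which chirped waves then exist. If $(a_4-2a_5)(3a_4+2a_5)\ne0$, we obtain the complete list with no further condition on the medium. Here a pole does not determine its Laurent series up to finitely many choices, as Eremenko's argument would need, and we use a residue condition instead. If $(a_4-2a_5)(3a_4+2a_5)=0$, we find waves whose intensities move on a cubic, a quartic or a quintic curve. To our knowledge these are new for the nonintegrable coupled Schr\"odinger equations as well. We then prove that, away from resonances, nothing has been missed. All the waves of \cite{srk1,srk2} belong to the subfamily $\gamma=0$ of Solution I below.

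\section{Theoretical Model}
The system under study is
\begin{equation}\label{pde}
iq_{jz}+\kappa q_{jzz}+\tfrac12q_{jtt}+(\bar\sigma_1|q_1|^2+\bar\sigma_2|q_2|^2)q_j
+i\left[a_4(|q_j|^2q_j)_t+a_5q_j(|q_j|^2)_t\right]=0,
\end{equation}
for $j=1,2$. All coefficients are real, the nonparaxial parameter $\kappa$ is positive, and $\bar\sigma_1\bar\sigma_2\ne0$. We begin with the reduction used in \cite{srk2}, absorbing its width parameter into $\xi$. Put
\[
q_j=f_j(\xi)e^{i[\phi_j(\xi)-k_jz]},\qquad \xi=t-vz,\qquad a=\kappa v^2+\tfrac12,\qquad n_j=1-2\kappa k_j .
\]
The imaginary and real parts of Eqn.~(\ref{pde}) are
\begin{gather*}
a(f_j^2\phi_j')'=vn_jf_jf_j'-(3a_4+2a_5)f_j^3f_j',\\
af_j''+\left[k_j-\kappa k_j^2+vn_j\phi_j'-a\phi_j'^2-a_4f_j^2\phi_j'+\bar\sigma_1f_1^2+\bar\sigma_2f_2^2\right]f_j=0 .
\end{gather*}
The first gives the chirp
\begin{equation}\label{chirp}
\delta\omega_j=-\phi_j'=-\frac{vn_j}{2a}-\frac{c_j}{f_j^2}+gf_j^2,\qquad g=\frac{3a_4+2a_5}{4a},
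\end{equation}
with constants $c_j$. The term $c_j/f_j^2$ is the kinematic chirp. \emph{Throughout we assume $c_1c_2\neq0$.} By chirp reversal we mean that $\delta\omega_j$ has a turning point, as a function of the intensity, between a trough and a crest. This happens exactly when $g\ne0$ and
\begin{equation}\label{rev}
\min f_j^4<-c_j/g<\max f_j^4 .
\end{equation}

For the intensities $u=f_1^2$ and $w=f_2^2$ the real parts become
\begin{align}
2uu''-u'^2+4V_1u^2&=4c_1^2, & V_1&=d_1+A_1u+\sigma_2w+bu^2,\label{E1}\\
2ww''-w'^2+4V_2w^2&=4c_2^2, & V_2&=d_2+\sigma_1u+A_2w+bw^2,\label{E2}
\end{align}
where
\begin{equation}\label{par}
\begin{gathered}
\sigma_j=\frac{\bar\sigma_j}{a},\qquad \delta_j=\frac{a_4vn_j}{2a^2},\qquad A_j=\sigma_j-\delta_j,\qquad
b=\frac{(3a_4+2a_5)(a_4-2a_5)}{16a^2},\\
d_j=\frac1{4\kappa a}-\frac{n_j^2}{8\kappa a^2}+\chi c_j,\qquad \chi=\frac{a_4+2a_5}{2a}.
\end{gathered}
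\end{equation}
If one intensity is constant then so is the other, and we exclude this case. The \emph{mirror image} of a formula is obtained by exchanging the two components.

Two other forms of Eqn.~(\ref{E1}) will be useful. It is equivalent to
\begin{equation}\label{first}
u'^2=-\tfrac43bu^4-2A_1u^3-4d_1u^2+h_1u-4c_1^2,\qquad h_1'=-4\sigma_2wu',
\end{equation}
as one sees by solving the first relation for $h_1$ and differentiating. Also, Eqn.~(\ref{E1}) holds for some constant $c_1^2$ if and only if
\begin{equation}\label{second}
u''+4d_1u+3A_1u^2+\tfrac83bu^3+2\sigma_2\Big(uw+\int w\,du\Big)=\text{const},
\end{equation}
because the derivative of the left side of (\ref{E1}) is $2u$ times that of the left side of (\ref{second}). From (\ref{first}) and its mirror image, the energy
\begin{equation}\label{energy}
E=\sigma_1h_1+\sigma_2h_2+4\sigma_1\sigma_2uw
\end{equation}
is constant. If $u$ and $w$ are meromorphic, so is $h_1$, and therefore
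\begin{equation}\label{res}
w\,du\ \text{ has no residues.}
\end{equation}

\section{Chirped elliptic waves}
In each solution below, $u$ and $w$ are rational functions of one variable $y$ that obeys $y'^2=Q(y)$, with $Q$ a polynomial of degree at most four. If $y_0$ is a simple root of $Q$, Weierstrass' formula \cite[\S20.6]{ww} gives
\begin{equation}\label{wp}
y(\xi)=y_0+\frac{Q'(y_0)}{4\wp(\xi-\xi_0)-Q''(y_0)/6},
\end{equation}
where $\wp$ has the invariants of $Q$. A physical periodic profile results when $Q>0$ between two simple real roots, $u$ and $w$ are finite and positive there, and $c_j^2>0$. The phases then follow from (\ref{chirp}). We write $Q_i$ for the coefficient of $y^i$ in $Q$. The conditions given for each solution are shown to be necessary as well as sufficient, since Section 4 needs this.

\medskip\noindent{\bf Solution I.}\\
For $\lambda\ne0$ and constant $\gamma,h$, the pair
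\begin{equation}\label{I}
\begin{gathered}
w=\lambda u+\gamma,\\
u'^2=P(u)=-\tfrac43bu^4-2(A_1+\lambda\sigma_2)u^3-4(d_1+\sigma_2\gamma)u^2+hu-4c_1^2
\end{gathered}
\end{equation}
solves Eqns.~(\ref{E1}), (\ref{E2}) provided
\begin{equation}\label{Ic}
\begin{gathered}
b(\lambda^2-1)=0,\qquad 8b\lambda\gamma=3(\lambda\delta_2-\delta_1),\\
d_1-d_2=\gamma\Big(2b\gamma+\frac32A_2+\frac{\sigma_1}{2\lambda}-\sigma_2\Big),\qquad
4c_2^2=-\lambda^2P(-\gamma/\lambda).
\end{gathered}
\end{equation}
Indeed, for $w=\lambda u+\gamma$, Eqn.~(\ref{first}) becomes $u'^2=P(u)$, and its mirror image becomes
\[
w'^2=-\tfrac43bw^4-2(A_2+\sigma_1/\lambda)w^3-4(d_2-\sigma_1\gamma/\lambda)w^2+\tilde hw-4c_2^2
\]
with $\tilde h$ free. The right side must equal $\lambda^2P(u)$. The coefficients of $u^4,u^3,u^2$ and the value at $w=0$ give (\ref{Ic}), and the remaining condition fixes $\tilde h$.

\medskip\noindent{\bf Case (a). $b=0$}\\
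Now $\delta_1=\lambda\delta_2$ and $u$ is a cnoidal wave or one of its limits. The choice $\gamma=0$ is the ansatz of \cite{srk1,srk2}. The offset $\gamma$ is one more parameter, as in the condensate solutions of \cite{bec}.

\medskip\noindent{\bf Case (b). $b\ne0$}\\
Now $\lambda=\pm1$, so the difference or the sum of the intensities is constant:
\begin{equation}\label{gamma}
w-\lambda u=\gamma_\lambda,\qquad
\gamma_\lambda=\frac{3(\delta_2-\lambda\delta_1)}{8b}=\frac{3a_4v(n_2-\lambda n_1)}{(3a_4+2a_5)(a_4-2a_5)} .
\end{equation}

\begin{proposition}
Every medium with $a_4(a_4-2a_5)(3a_4+2a_5)\ne0$ supports periodic elliptic waves of constant total intensity with chirp reversal in both components.
\end{proposition}

\begin{proof}
Take $\lambda=-1$, $c_1=c_2=c$ and a fixed $n_1\in(0,1)$. The third condition in (\ref{Ic}) does not contain $c$, and at $v=0$ it has the simple root $n_2=n_1$. It can therefore be solved for $n_2$ when $v$ is small. Choose the sign of $v$ so that $\gamma>0$. The fourth condition fixes $h$ and gives
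\[
P(u)=u(\gamma-u)\,[R(u)+4\chi c]-4c^2 .
\]
Here $R$ is a quadratic independent of $c$. As $v\to0$ its coefficients stay bounded, $\gamma\to0$ and $R(0)\to2(1-n_1^2)/\kappa>0$. Fix $v\neq0$ so small that $R>0$ and $P''<0$ on $[0,\gamma]$ for all small $c$.

For small $c\ne0$, $P$ then has exactly two roots in $(0,\gamma)$. They are simple and lie at distance $O(c^2)$ from the end points. Thus $u$ and $w=\gamma-u$ are positive and periodic, and (\ref{rev}) holds for both when $cg<0$ and $c$ is small. The other two roots solve $R(u)=-4\chi c+4c^2/[u(\gamma-u)]$ near the roots of $R$. The right side is $c$ or $c^2$ times a nonvanishing analytic function, so they are distinct even if $R$ has a double root. Hence the elliptic function does not degenerate.
\end{proof}

For the rest of this section $b=0$. This is the setting of \cite{srk1,srk2}.

\medskip\noindent{\bf Solution II.}\\
For $\ell K\ne0$, the pair
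\begin{equation}\label{II}
u=\ell w+\gamma+\frac K{w^2},\qquad
w'^2=-2(A_1\ell+\sigma_2)w^3+\frac{2\sigma_2\gamma}{3\ell}w^2-\frac{A_1K}2
\end{equation}
is a solution provided
\begin{equation}\label{IIc}
\begin{gathered}
\delta_2=\ell\delta_1,\qquad d_1=-\gamma\Big(\frac{2\sigma_2}{3\ell}+\frac32A_1\Big),\qquad
d_2=-\gamma\Big(\frac{\sigma_2}{6\ell}+\sigma_1\Big),\\
c_1^2=-\frac{(3A_1\ell+4\sigma_2)(4\gamma^3+27\ell^2K)}{24\ell},\qquad c_2^2=\frac{K(A_1+8\sigma_1)}8 .
\end{gathered}
\end{equation}
To derive this, take $u$ as in (\ref{II}) and $w'^2=Q(w)$ with an arbitrary cubic $Q$. Up to a constant, the left side of (\ref{second}) is
\begin{multline*}
3(Q_3+2A_1\ell+2\sigma_2)\Big(\frac{\ell w^2}2+\frac Kw\Big)+\big[\ell(Q_2+4d_1+6A_1\gamma)+2\sigma_2\gamma\big]w\\
+\frac{K(4Q_2+4d_1+6A_1\gamma)}{w^2}+\frac{5KQ_1}{w^3}+\frac{3K(2Q_0+A_1K)}{w^4}.
\end{multline*}
It vanishes exactly for the stated $Q$ and $d_1$. In (\ref{first}) we have $h_1=-2\sigma_2\ell w^2-8\sigma_2K/w+h$. The coefficient of $w$ there gives $h=6A_1\gamma^2+8d_1\gamma$, and the constant term gives $c_1^2$. Finally, the mirror image of (\ref{first}) amounts to
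\[
Q_3=-2(A_2+\sigma_1\ell),\qquad Q_2=-4(d_2+\sigma_1\gamma),\qquad Q_0=4\sigma_1K-4c_2^2,
\]
which are the other three conditions in (\ref{IIc}).

For example, with $\sigma_1=\sigma_2=-1$, $\delta_1=1$ and $\delta_2=-2$ one has
\begin{equation}\label{IIex}
u=24-2w-w^{-2},\qquad w'^2=-6w^3+8w^2-1,
\end{equation}
with $d_1=64$, $d_2=22$, $c_1^2=9198$ and $c_2^2=5/4$. Here $w$ oscillates inside $(1/3,4/3)$, where $u>0$.

\medskip\noindent{\bf Solution III.}\\
For $UW\neq0$, the pair
\begin{equation}\label{III}
\begin{gathered}
u=Uy(y+2),\qquad w=\frac{4W(1-y)}{y^2},\\
2y'^2=2Q(y)=-\sigma_1Uy^2(y+2)^2-4\sigma_2W(1-y)^2-e\,(y^2+2y-2)^2
\end{gathered}
\end{equation}
is a solution provided
\begin{equation}\label{IIIc}
\begin{gathered}
\delta_1U=\delta_2W=-e,\\
d_1=\tfrac12\sigma_1U+2\sigma_2W-\tfrac32e,\qquad d_2=2\sigma_1U+\tfrac12\sigma_2W-\tfrac32e,\\
c_1^2=2U^2(e+9\sigma_2W),\qquad c_2^2=2W^2(e+9\sigma_1U).
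\end{gathered}
\end{equation}
To derive this, let $y'^2=Q(y)$ with $Q$ arbitrary of degree at most four, and put $s=y+1$. Then $u=U(s^2-1)$ and $h_1=32\sigma_2UWs^2/y+h$, so Eqn.~(\ref{first}) reads
\[
4U^2s^2Q=32\sigma_2U^2Ws^2(s+1)-2A_1u^3-4d_1u^2+hu-4c_1^2 .
\]
Constants $d_1,h,c_1^2$ satisfying this exist if and only if the coefficients of $s^4,s^3,s$ in $Q$ are $-A_1U/2$, $0$, $8\sigma_2W$. That is,
\[
Q_4=-\tfrac12A_1U,\qquad Q_3=4Q_4,\qquad 8Q_4-2Q_2+Q_1=8\sigma_2W .
\]
The coefficient of $s^4$ in the equation then gives $d_1=-\frac32A_1U-Q_2$, and the value at $y=-2$ gives $c_1^2=-U^2Q(-2)$.

The variable $Y=-2/y$ exchanges the components, since $w=WY(Y+2)$, $u=4U(1-Y)/Y^2$ and $Y'^2=\frac14Y^4Q(-2/Y)$. Hence Eqn.~(\ref{E2}) requires
\[
Q_0=-2A_2W,\qquad Q_1=-2Q_0,\qquad 2Q_0-2Q_2-2Q_3=8\sigma_1U .
\]
The six conditions are compatible exactly when $\delta_1U=\delta_2W$, and then $Q_2=-2(\sigma_1U+\sigma_2W)$. This gives (\ref{III}) and (\ref{IIIc}).

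Suppose now that
\begin{equation}\label{range}
\delta_j<9\sigma_j<0\quad(j=1,2),\qquad e>0 .
\end{equation}
Then $U,W,c_1^2,c_2^2$ are positive. The quartic $Q$ is positive at $y=-1\pm\sqrt3$ and negative at $y=-2,0,1$ and at infinity. So it has two simple roots in $(0,1)$ and two in $(-\infty,-2)$. Both intensities are positive on these intervals, and we obtain two periodic elliptic profiles.

\begin{proposition}
Let $(a_4-2a_5)(3a_4+2a_5)=0$, $a_4\ne0$ and $\bar\sigma_1,\bar\sigma_2<0$. For every $v\ne0$ and every sufficiently large $e$, there are wave numbers $k_1,k_2$ for which Solution III is a periodic wave of Eqn.~(\ref{pde}).
\end{proposition}

\begin{proof}
Use $r_j=\delta_j/\sigma_j\ge10$ as unknowns in place of $k_j$. Eqn.~(\ref{IIIc}) defines $d_j$ and $c_j$ as bounded continuous functions of $(r_1,r_2)$, where we choose $\chi c_j\ge0$. It remains to satisfy the formula for $d_j$ in (\ref{par}), which is
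\[
r_j^2=\frac{2\kappa a_4^2v^2}{\bar\sigma_j^2}\Big(\frac1{4\kappa a}-d_j+\chi c_j\Big).
\]
Since $-d_j>3e/2$, for large $e$ the square roots of the right sides map $[10,\infty)^2$ continuously into a bounded part of itself. Brouwer's theorem gives a fixed point.
\end{proof}

As an example take $\bar\sigma_1=\bar\sigma_2=-1$, $a_4=1$ and $a_5=1/2$, values used in \cite{srk2}, with $\kappa=1/1060$, $v=-\sqrt{530}$, $n_j=34/\sqrt{530}$ and $c_j=-4$. Then $a=g=\chi=1$, $\delta_j=-17$, $d_j=-28$, and
\begin{equation}\label{IIIex}
|q_1|^2=y(y+2),\qquad |q_2|^2=\frac{4(1-y)}{y^2},\qquad y'^2=-8y^4-32y^3+4y^2+64y-32 .
\end{equation}
Both intensities pass through the value $2=\sqrt{-c_j/g}$ at $y=\sqrt3-1$. By (\ref{rev}), both components show chirp reversal.

\medskip\noindent{\bf Solution IV.}\\
Write $x_1=x$, $x_2=1-x$ and
\begin{gather*}
F_j=x_j^{-2}+p_jx_j^{-1}-1-p_j,\qquad \Delta=(p_1+2)(p_2+2)+2,\\
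m_1=p_2(2+\mu_2),\qquad m_2=p_1(2+\mu_1).
\end{gather*}
For $\rho\mu_1\mu_2p_1p_2\Delta\ne0$, the pair
\begin{equation}\label{IV}
\begin{gathered}
\sigma_1u=2\rho\mu_1(p_2F_1-\Delta x_2),\qquad \sigma_2w=-2\rho\mu_2(p_1F_2-\Delta x_1),\\
x'^2=Q(x)=\rho m_1x_2^2\,[1+2(1+p_1)x_1]-\rho m_2x_1^2\,[1+2(1+p_2)x_2]
\end{gathered}
\end{equation}
is a solution provided
\begin{gather}
A_1\mu_1=-\sigma_1(2+\mu_2),\label{IVa}\\
(1+p_1)m_1+(1+p_2)m_2=4\Delta,\label{IVb}\\
(p_1+1)(p_1+3)m_1+(3+2p_2)m_2=4\mu_2(2+p_2),\label{IVc}\\
d_1=\rho\left[4\mu_2(2+p_2)-\tfrac14p_1^2m_1-3(2+\mu_2)(\Delta+p_2+p_1p_2)\right],\label{IVd}\\
\sigma_1^2c_1^2=4\rho^3\mu_1^2p_1(p_1+3)^2(2+\mu_1-8\mu_2)\label{IVe}
\end{gather}
hold together with their mirror images, in which $\rho$ is also replaced by $-\rho$.

For the derivation we may take $\sigma_1=\sigma_2=1$, by passing to $\sigma_1u$, $\sigma_2w$, $A_j/\sigma_j$ and $\sigma_jc_j$. Start from the general form
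\begin{equation}\label{IVgen}
u=K_1F_1-L\mu_1x_2,\qquad w=K_2F_2+L\mu_2x_1,\qquad K_1K_2L\mu_1\mu_2\ne0,
\end{equation}
where $x'^2=Q(x)$ is any cubic with $Q_3=4L$. The residues of $w\,du$ at $x=0$ and $x=1$ vanish if and only if
\[
K_2\Delta=-p_1L\mu_2,\qquad K_1\Delta=p_2L\mu_1 .
\]
If $\Delta=0$ these give $p_1=p_2=0$, and so $\Delta=6$. Hence $\Delta p_1p_2\ne0$, and setting $L=2\rho\Delta$ gives $u$ and $w$ as in (\ref{IV}).

The left side of (\ref{second}) is now rational in $x$. It has no pole at $x=1$, where the simple poles of $uw$ and $\int w\,du$ cancel. So it is constant exactly when its principal parts at $0$ and $\infty$ vanish. Put $u_0=-L\mu_1-K_1(1+p_1)$. Simplifying each condition by those before it, we find
\begin{align*}
x^{-4}:&\quad 2Q_0+A_1K_1=0,\\
x^{-3}:&\quad Q_1=2p_1Q_0,\\
x^{-2}:&\quad 4d_1+6A_1u_0=3p_1^2Q_0-4Q_2,\\
x^{2}:&\quad 2+A_1\mu_1+\mu_2=0,\\
x^{-1}:&\quad p_1(p_1^2Q_0-Q_2)+2K_2(2+p_2)=0,\\
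x:&\quad 3(p_1^2Q_0-Q_2)-4K_2(1+p_2)+2u_0\mu_2/\mu_1=0 .
\end{align*}
The fourth is (\ref{IVa}). The first two and their mirror images fix $Q$ and $Q'$ at $0$ and $1$, which gives the cubic in (\ref{IV}). The relation $Q_3=4L$ is then (\ref{IVb}). The fifth says $p_1^2Q_0-Q_2=4\rho\mu_2(2+p_2)$, which is (\ref{IVc}), and the third is (\ref{IVd}). The sixth reduces to
\[
3(2+p_2)+2p_1(1+p_2)-\Delta-p_2(1+p_1)=0,
\]
which is an identity. Lastly, at $x=1$ Eqn.~(\ref{E1}) reads $4c_1^2=u_x(1)^2[4K_2-Q(1)]$ with $u_x(1)=4\rho\mu_1(p_1+3)$. This is (\ref{IVe}).

This family has physical members too. Take $\sigma_1,\sigma_2>0$, $\rho=-1$ and
\[
p_1=\frac{3\sqrt{10}-12}2,\quad p_2=-\frac83,\quad
2+\mu_1=\frac{192p_1+216}{128p_1+153},\quad 2+\mu_2=\frac{22p_1+36}{128p_1+153},
\]
and define $A_j$ by (\ref{IVa}) and its mirror image. Eqns.~(\ref{IVb}), (\ref{IVc}) and the mirror image of (\ref{IVc}) follow from $2p_1^2+24p_1+27=0$. Here $p_1\approx-1.257$, $\mu_1\approx1.22$ and $\mu_2\approx-3.07$, so both $c_j^2$ are positive. Since $Q(0)<0$, $Q(1)<0$ and $Q(1/2)\approx0.15$, the variable $x$ oscillates inside $(0,1)$. Both intensities are positive at $x=1/2$, and by (\ref{E1}), (\ref{E2}) they cannot vanish on the orbit.

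\medskip
The examples of Solutions II and IV were given for the reduced equations. They are realized in Eqn.~(\ref{pde}) for any $\kappa>0$, $v\neq0$ and $a_4\ne0$ with $b=0$, if the magnitudes of $\bar\sigma_j$ are chosen suitably. Indeed, the scaling $(u,c_1,\sigma_1,\delta_1)\to(u/s,c_1/s,s\sigma_1,s\delta_1)$ preserves (\ref{E1}), (\ref{E2}) and turns the formula for $d_1$ in (\ref{par}) into
\[
d_1=\frac1{4\kappa a}-\frac{a^2\delta_1^2s^2}{2\kappa a_4^2v^2}+\frac{\chi c_1}s .
\]
Here $\chi\delta_1\ne0$, and we may choose $\chi c_1>0$, so there is a root $s>0$. The second component is scaled independently in the same way.

\section{Completeness of the solutions}
Put $\Gamma=A_1A_2-\sigma_1\sigma_2$ and
\begin{equation}\label{nu}
\nu_0^2=9+\frac{16\delta_1\delta_2}\Gamma,\qquad \nu_1^2=1+\frac{8\sigma_1}{A_1},\qquad \nu_2^2=1+\frac{8\sigma_2}{A_2}.
\end{equation}
We call the parameters \emph{nonresonant} if $A_1A_2\Gamma\ne0$, neither $\nu_1$ nor $\nu_2$ is an integer, and $\nu_0$ is not an odd integer. This excludes only countably many curves in the plane of $(\delta_1/\sigma_1,\delta_2/\sigma_2)$. It holds in the whole range (\ref{range}), where $0<\nu_1^2,\nu_2^2<1$ and $25<\nu_0^2<30$.

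\begin{theorem}
Let $c_1c_2\ne0$, and let $u,w$ be nonconstant solutions of Eqns.~(\ref{E1}), (\ref{E2}) that are meromorphic in the complex $\xi$ plane.
\begin{itemize}
\item[(a)] If $(a_4-2a_5)(3a_4+2a_5)\ne0$, the wave is Solution I with $\lambda=\pm1$.
\item[(b)] If $(a_4-2a_5)(3a_4+2a_5)=0$ and the parameters are nonresonant, the wave is one of Solutions I--IV, up to exchange of the components.
\end{itemize}
The constants in the solutions are allowed to be complex here.
\end{theorem}

The hypothesis covers every intensity that is rational in the Jacobi or Weierstrass functions of $\xi$, in trigonometric or hyperbolic functions, or in $\xi$ itself. No bound on the degree is imposed.

\medskip\noindent{\bf Preliminaries.}\\
When we examine a single point, we place it at $\xi=0$. Eqn.~(\ref{E1}) says
\begin{equation}\label{V}
V_1=\frac{c_1^2}{u^2}-\frac{u''}{2u}+\frac{u'^2}{4u^2}.
\end{equation}
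Hence, if $u\sim u_*\xi^k$,
\begin{equation}\label{local}
V_1=\begin{cases}
\frac14k(2-k)\,\xi^{-2}+O(\xi^{-1}),&k<0,\\
O(1),&k=0,\\
\left(\frac14+c_1^2/u_*^2\right)\xi^{-2}+O(\xi^{-1}),&k=1,\\
(c_1^2/u_*^2)\,\xi^{-2k}+O(\xi^{1-2k}),&k\ge2,
\end{cases}
\end{equation}
and likewise for $w$ and $V_2$.

Let $\Lambda=|u''/u|+|u'/u|^2+|w''/w|+|w'/w|^2$. In both parts of the theorem there is a constant $C$ with
\begin{equation}\label{bound}
\max(|u|,|w|)\le C(1+\Lambda).
\end{equation}
To see this, suppose $|u|\ge\max(1,|w|)$. Then $|V_1|\le c_1^2+\Lambda$ by (\ref{V}). If $b\ne0$, the term $bu^2$ dominates $V_1$ for large $|u|$, and (\ref{bound}) follows. If $b=0$ and $|w|<1$, use $A_1\ne0$. If $b=0$ and $|w|\ge1$, then also $|V_2|\le c_2^2+\Lambda$, and we solve for $u,w$ using $\Gamma\ne0$.

We need three standard facts about the Nevanlinna functions $m$, $N$ and $T=m+N$ of a meromorphic function $f\not\equiv0$ \cite{hayman}. First, $N(r,1/(f-\alpha))\le T(r,f)+O(1)$ if $f\not\equiv\alpha$. Second, $m(r,f^{(k)}/f)=O(\log r+\log^+T(r,f))$ outside a set of $r$ of finite measure. Third, $f$ is rational if $T(r,f)=O(\log r)$ along a sequence $r\to\infty$.

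Put $T(r)=T(r,u)+T(r,w)$ and $N(r)=N(r,u)+N(r,w)$. Let $S(r)$ stand for any quantity that is $O(\log r+\log^+T(r))$ outside a set of finite measure. By (\ref{bound}),
\begin{equation}\label{nev}
m(r,u)+m(r,w)=S(r),\qquad T(r)=N(r)+S(r).
\end{equation}
The bound (\ref{bound}) has one more consequence. If $u,w$ are rational in $\xi$, they are finite at infinity. If they are rational in $e^{\theta\xi}$, they are finite at both ends of the period strip. In both cases the reason is that $\Lambda$ stays bounded there.

\medskip\noindent{\bf Proof of (a).}\\
At a pole, suppose the order $k$ of $u$ is at least that of $w$. Then $V_1$ has a pole of order $2k$, so (\ref{local}) gives $k=1$ and $bu_*^2=-3/4$. If $w$ were regular there, $V_2$ would have a simple pole. By (\ref{local}), $w$ would then have a simple zero, and $w\,du$ would have a nonzero residue, against (\ref{res}). So every pole is a simple pole of both functions, and for some $\lambda=\pm1$
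\[
u=\frac{u_*}\xi+u_0+u_1\xi+\cdots,\qquad w=\frac{\lambda u_*}\xi+w_0+w_1\xi+\cdots .
\]
The coefficient of $\xi^{-2}$ in (\ref{second}) and in its mirror image gives
\[
8bu_0=-3(A_1+\lambda\sigma_2),\qquad 8bw_0=-3(A_2+\lambda\sigma_1).
\]
Thus $w_0-\lambda u_0=\gamma_\lambda$, the constant in (\ref{gamma}). The residue of $w\,du$ is $u_*(\lambda u_1-w_1)$, and it must vanish. Therefore $w-\lambda u-\gamma_\lambda=O(\xi^2)$.

The sign $\lambda$ might depend on the pole, so consider
\[
\Phi=(w-u-\gamma_1)(w+u-\gamma_{-1}).
\]
At each pole one factor is $O(\xi^2)$ and the other has a simple pole. So $\Phi$ is entire and vanishes at every pole of $u$ and $w$. If $\Phi\not\equiv0$, then
\[
N(r)\le2N(r,1/\Phi)\le2m(r,\Phi)+O(1)=S(r).
\]
By (\ref{nev}), $T(r)=S(r)$, so $u,w$ are rational and hence finite at infinity. Then $\Phi$ is constant. The nonconstant function $u$ has a pole, so this constant is zero, a contradiction. Hence one factor of $\Phi$ vanishes identically, and we have Solution I.\hfill$\square$

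\medskip\noindent{\bf Proof of (b).}\\
\emph{Step 1. There are five types of pole.} At a common pole, $V_1$ and $V_2$ have double poles by (\ref{local}). Since $\Gamma\ne0$, the larger of the orders of $u$ and $w$ is two. At a pole of only one function, the order is two because $A_1A_2\ne0$. If both poles are double, then $A_1u_*+\sigma_2w_*=\sigma_1u_*+A_2w_*=-2$, which gives
\[
\text{type }0:\qquad u\sim u_*\xi^{-2},\quad w\sim w_*\xi^{-2},\qquad u_*=2\delta_2/\Gamma,\quad w_*=2\delta_1/\Gamma .
\]
If $u$ has a double pole and $w$ does not, then $A_1u_*=-2$ and $V_2\sim\frac14(1-\nu_1^2)\xi^{-2}$, with a nonzero coefficient. By (\ref{local}), $w$ has a simple pole or a simple zero. A simple pole needs $\nu_1^2=4$, which is excluded. This leaves
\[
\text{types }1^\pm:\qquad u\sim u_*\xi^{-2},\quad w\sim w_*\xi,\qquad u_*=-2/A_1,\quad w_*=\pm2ic_2/\nu_1,
\]
and their mirror images $2^\pm$. At a pole of type $1^\pm$, the coefficients of $\xi^{-3}$ and $\xi^{-1}$ in (\ref{second}) give
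\begin{equation}\label{odd}
u=u_*\xi^{-2}+u_0+u_1\xi+\cdots,\qquad A_1u_1=-\sigma_2w_*\ne0 .
\end{equation}

\emph{Step 2. The type and the energy determine the Laurent series.} Suppose two distinct solutions have a pole of the same type at $0$. Write their ratios as
\[
\tilde u/u=1+\epsilon_1\xi^J+\cdots,\qquad \tilde w/w=1+\epsilon_2\xi^J+\cdots,\qquad J\ge1,\quad(\epsilon_1,\epsilon_2)\ne(0,0).
\]
We compare (\ref{V}) and its mirror image for the two solutions at order $\xi^{J-2}$. For type $0$ this gives
\[
\begin{pmatrix}A_1u_*&\sigma_2w_*\\ \sigma_1u_*&A_2w_*\end{pmatrix}
\begin{pmatrix}\epsilon_1\\ \epsilon_2\end{pmatrix}
=-\frac{J(J-3)}2\begin{pmatrix}\epsilon_1\\ \epsilon_2\end{pmatrix}.
\]
The eigenvalues are $-2$, with eigenvector $(1,1)$, and $-2\delta_1\delta_2/\Gamma$. They are distinct because $\nu_0^2\ne25$. The second would require $\nu_0^2=(2J-3)^2$. So $J=4$ and $\epsilon_1=\epsilon_2$, and then (\ref{first}) and (\ref{energy}) give
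\[
\tilde E-E=-20\epsilon_1(\sigma_1u_*+\sigma_2w_*)=-\tfrac52\epsilon_1(\nu_0^2-25)\ne0 .
\]
For types $1^\pm$ the comparison gives
\[
(J+1)(J-4)\epsilon_1=0,\qquad (\nu_1^2-J^2)\epsilon_2=2\sigma_1u_*\epsilon_1 .
\]
As $\nu_1$ is not an integer, $\epsilon_1\ne0$. So $J=4$ and $\tilde E-E=-20\epsilon_1\sigma_1u_*\ne0$. Types $2^\pm$ are the same.

\emph{Step 3. The solution is elliptic or degenerate elliptic.} This step is Eremenko's argument \cite{erem}. Translations preserve $E$. By Step 2, two poles of the same type therefore differ by a common period of $u$ and $w$. So there are at most five poles modulo the discrete group $\Omega$ of common periods.

If $\Omega$ has rank two, $u$ and $w$ are elliptic. If $\Omega=\{0\}$, they are rational by (\ref{nev}). If $\Omega=(2\pi i/\theta)\mathbb Z$, then (\ref{nev}) and the monotonicity of $T$ give $T(r)=O(r)$. Each value is then taken finitely often in a period strip, and by Picard's theorem $u,w$ are rational in $e^{\theta\xi}$. In these three cases put, respectively,
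\[
X=\wp(\xi;\Omega),\qquad X=\xi^{-2},\qquad X=\frac{\theta^2}{4\sinh^2(\theta\xi/2)} .
\]
In each case $X'^2$ is a cubic in $X$. In the last two cases $u,w$ are finite at infinity or at the ends of the strip. In particular, each of $u,w$ has a pole.

\emph{Step 4. The solution is even about some point.} The reflection $\xi\to-\xi$ preserves the equations and $E$. It preserves type $0$, and it exchanges $1^+$ with $1^-$ and $2^+$ with $2^-$. By Step 2, the solution is even about any pole of type $0$. It is also even about the midpoint of two poles of types $1^+,1^-$, or of types $2^+,2^-$.

If none of these situations occurs, $u$ has exactly one pole $\xi_0$ modulo $\Omega$, of type $1^+$ or $1^-$. By (\ref{odd}), $u-u_*X(\xi-\xi_0)$ is then entire and bounded, hence constant. So $u$ is even about $\xi_0$, which contradicts $u_1\ne0$.

\emph{Step 5. Identification.} Place the centre of symmetry at $\xi=0$, choosing a pole of type $0$ if there is one. Then $u$ and $w$ are rational functions of $X$. Since $X$ identifies $\xi$ with $-\xi$, the poles of type $0$, of types $1^\pm$ and of types $2^\pm$ each give at most one point of the $X$ sphere. There are no other poles on this sphere.

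Type $0$ gives $X=\infty$, where $u$ and $w$ have simple poles in $X$. At types $1^\pm$, $w$ has a simple zero in $\xi$, so $X$ is unramified there. On the sphere $u$ therefore has a double pole and $w$ a simple zero. The mirror statement holds for types $2^\pm$. Four cases remain.
\begin{itemize}
\item Only type $0$ occurs. Then $u$ and $w$ are linear in $X$, which is Solution I.
\item Types $0$ and $1^\pm$ occur, but not $2^\pm$. Then $w$ is linear in $X$, and $u=\ell w+\gamma+K'/w+K/w^2$ with $\ell K\neq0$. By (\ref{res}), $K'=0$, which is Solution II. Types $0$ and $2^\pm$ give its mirror image.
\item Type $0$ does not occur. Then both $1^\pm$ and $2^\pm$ occur. Choose a M\"obius transform $y$ of $X$ that sends them to $\infty$ and $0$, so that $y'^2$ is a polynomial of degree at most four. Up to constant factors, $u$ is $y^2+\alpha y$ and $w$ is $y^{-2}+\beta y^{-1}$. By (\ref{res}), $\alpha\beta=-2$. Rescaling $y$ to make $\alpha=2$ gives Solution III.
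\item All types occur. Choose $x$ linear in $X$, with types $1^\pm$ at $x=0$ and types $2^\pm$ at $x=1$. Then $\sigma_1u$ and $\sigma_2w$ have the form (\ref{IVgen}), which is Solution IV.
\end{itemize}
In each case Section 3 showed that the stated conditions on the constants are necessary.\hfill$\square$

\section{Conclusion}
We have classified the travelling waves of the coupled NLH system with non-Kerr terms that have meromorphic intensities and kinematic chirp in both components, apart from resonant parameters in the two special media. The relations $a_4=2a_5$ and $3a_4+2a_5=0$ are not needed for exact elliptic waves, and $a_4=2a_5$ is not needed for chirp reversal. Their role is a different one: only under these relations can the two intensities of such a wave be nonlinearly related. Solutions II, III and IV realize this possibility, and Solution III exists in every defocusing medium of this kind with nonzero self steepening. Since only Eqns.~(\ref{E1}), (\ref{E2}) were used, these three solutions and part (b) of the theorem apply equally to coupled Schr\"odinger equations with unequal self and cross phase modulation.

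Three questions are left open. The first is the resonant case of part (b). Some such restriction is necessary, because the Manakov case $\delta_1=\delta_2=0$ has further solutions, with intensities quadratic in $\wp$ \cite{manakov}. The second is the case $c_1c_2=0$, in which an intensity may have multiple zeros. The third is the stability of the new waves, which has not been examined here.

\medskip\noindent{\bf Data Availability Statement}\\
This work is entirely analytical and involves no data.

\end{document}
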